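\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb}
\usepackage[allcolors = blue, colorlinks = true]{hyperref}
\usepackage{mathptmx}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\loc}{\textnormal{loc}}
\newcommand{\dz}{\,dxdt}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Second order regularity for the parabolic $p$-Laplace equation]{A short proof of the sharp second order estimate for the parabolic $p$-Laplace equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feng, Parviainen and Sarsa proved that $D(|Du|^{\frac{p-2+s}{2}}Du)$ is locally square integrable whenever $u$ is $p$-parabolic, $1<p<\infty$ and $s>-1$. We give a short proof of their theorem, including its dimension-free estimate. The proof applies one linear Caccioppoli inequality in the set where $Du\neq0$. It uses neither a regularized equation nor the so-called fundamental inequality.
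\end{abstract}

\maketitle

\section{Introduction}

Solutions to the parabolic $p$-Laplace equation
\begin{equation}\label{eq:p-parab}
u_t=\diverg(|Du|^{p-2}Du),\qquad 1<p<\infty,
\end{equation}
need not have second derivatives in $L^2_\loc$, but suitable powers of the gradient are Sobolev functions. Results of this kind are due to Lindqvist \cite{lindqvist08}, Cianchi and Maz'ya \cite{cianchim20}, and Dong, Peng, Zhang and Zhou \cite{dongpzz20}. Feng, Parviainen and Sarsa \cite{fengps22} found the sharp range of powers: the spatial derivatives of
$$ |Du|^{\frac{p-2+s}{2}}Du $$
belong to $L^2_\loc$ for every $s>-1$. The purpose of this note is to give a simpler proof of their result, which is stated as Theorem \ref{thm:main} below.

The proof in \cite{fengps22} approximates $u$ by smooth solutions $u^\epsilon$ of a regularized Cauchy--Dirichlet problem. Testing the differentiated equation produces a quadratic form in $D^2u^\epsilon$. Its positivity is derived from the fundamental inequality of \cite{dongpzz20,sarsa22}, by splitting $D|Du^\epsilon|$ into tangential and normal parts and sorting the terms by powers of $\epsilon$. Finally, H\"older estimates for $Du^\epsilon$ that are uniform in $\epsilon$ allow a passage to the limit. The same scheme is developed for more general equations in \cite{fengps23}.

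Two observations make these steps unnecessary. First, if lengths are measured with the coefficient matrix of the linearized equation, then the quadratic form has only two terms, and its positivity for $s>-1$ follows from the Cauchy--Schwarz inequality. Second, this argument survives when the weight $|Du|^s$ is cut off near $Du=0$. We can therefore work with $u$ itself, in the open set where the equation is nondegenerate. The only regularity theorem that we quote is the continuity of $Du$. This is a deep first order result, but \cite{fengps22} needs it as well, in the stronger uniform form just mentioned.

The individual devices are not new. Apart from the cutoff, our test function is that of \cite{fengps22}. Energy estimates with nondecreasing weights, which correspond to $s\geq0$, are standard in the proof of gradient bounds, see \cite[Chapter VIII]{dibenedetto93} and \cite[Section 3.1]{bogeleindgls25}. Our use of Cauchy--Schwarz is a form of Kato's inequality. In the elliptic case, Damascelli and Sciunzi \cite{damascellis04} obtained weighted Hessian estimates by testing the linearized equation with powers of $u_{x_k}$ truncated near zero, and Haarala and Sarsa \cite{haaralas22} reduced related pointwise inequalities to linear algebra. Kim \cite[Section 3.1]{kim26}, also in the elliptic case, uses the same monotone cutoff of $|Du|$ as we do and crosses the critical set by a similar truncation. What we add is that these devices suffice for the parabolic theorem in its whole range.

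\section{Preliminaries and main results}

Let $\Om\subset\R^n$, $n\geq1$, be a domain, and let $\Om_T=\Om\times(0,T)$. We use the cylinders
$$ Q_r=B_r(x_0)\times(t_0-r^2,t_0+r^2). $$
The operators $D$, $D^2$ and $\diverg$ act in the space variables only, and $|\cdot|$ is the Euclidean norm of a vector or the Hilbert--Schmidt norm of a matrix. For a symmetric positive definite $n\times n$ matrix $B$, a vector $\xi\in\R^n$ and a map $w=(w_1,\dots,w_m)$, we write
$$ |\xi|_B^2:=\la B\xi,\xi\ra,\qquad |Dw|_B^2:=\sum_{k=1}^m|Dw_k|_B^2. $$
The field $a(z):=|z|^{p-2}z$ is smooth in $\R^n\setminus\{0\}$. Its differential is the symmetric matrix $Da(z)=|z|^{p-2}\big(I+(p-2)|z|^{-2}z\otimes z\big)$, so that
\begin{equation}\label{eq:ellipticity}
\lambda|z|^{p-2}I\leq Da(z)\leq\Lambda|z|^{p-2}I,
\end{equation}
where $\lambda:=\min\{1,p-1\}$ and $\Lambda:=\max\{1,p-1\}$.

\begin{definition}
A function $u\in C(\Om_T)$ with $Du\in L^p_\loc(\Om_T)$ is a \emph{weak solution} to \eqref{eq:p-parab}, or a \emph{$p$-parabolic function}, if $u_t=\diverg a(Du)$ in $\Om_T$ in the sense of distributions.
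\end{definition}

This is the notion of solution used in \cite{fengps22}. In particular, solutions are locally bounded. We rely on the following classical fact.

\begin{theorem}[Continuity of the gradient]\label{thm:continuity}
If $1<p<\infty$ and $u$ is a weak solution to \eqref{eq:p-parab} in $\Om_T$, then $Du$ is continuous in $\Om_T$.
\end{theorem}

The result goes back to DiBenedetto and Friedman \cite{dibenedettof85}, see also \cite[Chapter IX]{dibenedetto93}. For all $p>1$ it follows from \cite[Theorem 1.1]{imbertjs19} and the equivalence of weak and viscosity solutions \cite{juutinenlm01}. It is stated directly for bounded weak solutions in \cite[Theorem 1.1]{bogeleindgls25}.

\subsection{Main results}

Let $V_s(z):=|z|^{\frac{p-2+s}{2}}z$ for $z\in\R^n\setminus\{0\}$, and let $V_s(0):=0$.

\begin{theorem}[Feng, Parviainen and Sarsa \cite{fengps22}]\label{thm:main}
Let $1<p<\infty$ and $s>-1$, and let $u$ be a weak solution to \eqref{eq:p-parab} in $\Om_T$. Then the weak derivative $D(V_s(Du))$ exists and lies in $L^2_\loc(\Om_T)$. There is $C=C(p,s)$ such that
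\begin{equation}\label{eq:main}
\int_{Q_r}|D(V_s(Du))|^2\dz\leq\frac{C}{r^2}\Big(\int_{Q_{2r}}|V_s(Du)|^2\dz+\int_{Q_{2r}}|Du|^{s+2}\dz\Big)
\end{equation}
for all concentric cylinders $Q_r\subset Q_{2r}\Subset\Om_T$.
\end{theorem}

Our proof gives the explicit constant
\begin{equation}\label{eq:constant}
C=\frac{16\Lambda M^2}{\lambda\kappa^2},\qquad\text{where}\quad \kappa:=\min\{1,1+s\},\quad M:=\max\Big\{1,\frac{p+s}{2}\Big\}.
\end{equation}

\begin{remark}
As noted in \cite{fengps22}, the choice $s=p-2$ yields $u_t=\diverg V_{p-2}(Du)\in L^2_\loc(\Om_T)$, and the choice $s=2-p$ yields $D^2u\in L^2_\loc(\Om_T)$ when $p<3$.
\end{remark}

\begin{remark}[Sharpness]
The following example is from \cite{dongpzz20,fengps22}. For the solution $u=(\frac{p}{p-1})^{p-1}t+|x_1|^{\frac{p}{p-1}}$, the first component of $V_s(Du)$ is a positive multiple of $\sgn(x_1)|x_1|^\beta$ with $\beta=\frac{p+s}{2(p-1)}$. This function is in $W^{1,2}_\loc$ only if $\beta>\frac12$, that is, only if $s>-1$.
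\end{remark}

\section{Idea of the proof}

This section is only motivation. Suppose that $u$ is smooth and $Du\neq0$, and put $A:=Da(Du)$. All the derivatives $u_{x_k}$ solve the same linear equation $v_t=\diverg(A\,Dv)$. If we test the equation for $u_{x_k}$ with $|Du|^su_{x_k}\phi^2$ and sum over $k$, then the elliptic term that multiplies $\phi^2$ is
\begin{equation}\label{eq:formal}
\sum_{k=1}^n\la A\,Du_{x_k},D(|Du|^su_{x_k})\ra=|Du|^s\Big(|D^2u|_A^2+s\big|D|Du|\big|_A^2\Big).
\end{equation}
The point is not to expand $A$. The vector $D|Du|=\sum_k\frac{u_{x_k}}{|Du|}Du_{x_k}$ is a combination of the vectors $Du_{x_k}$ whose coefficients form a unit vector. Hence $|D|Du||_A\leq|D^2u|_A$, and \eqref{eq:formal} is at least
$$ \min\{1,1+s\}\,|Du|^s|D^2u|_A^2. $$
This explains the range $s>-1$, and why it depends on neither $p$ nor $n$.

The only property of the weight $g(\tau)=\tau^s$ needed here is $\tau g'(\tau)\geq sg(\tau)$. It is preserved when $g$ is multiplied by a nonnegative nondecreasing function. Thus we may take a weight that vanishes near $\tau=0$, and then the computation never meets the critical set $\{Du=0\}$.

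\section{Detailed proof}

We begin with a Caccioppoli inequality for linear equations. It will be applied first to difference quotients of $u$ and then to $Du$.

\begin{lemma}\label{lem:linear}
Let $B$ be a continuous field of symmetric positive definite matrices in an open set $U\subset\R^{n+1}$. Suppose that $w\in C(U;\R^m)$, $Dw\in L^2_\loc(U)$, and
$$ (w_k)_t=\diverg(B\,Dw_k),\qquad k=1,\dots,m, $$
in the sense of distributions. Let $s>-1$, and let $g\in C^1([0,\infty))$ be nonnegative, constant near $0$, and such that $\tau g'(\tau)\geq sg(\tau)$ for all $\tau\geq0$. Set $\kappa:=\min\{1,1+s\}$ and $\Phi(z):=\int_0^{|z|}\tau g(\tau)\,d\tau$. Then, for every $\phi\in C_0^\infty(U)$,
\begin{equation}\label{eq:linear}
\begin{aligned}
&\int_U g(|w|)|Dw|_B^2\,\phi^2\dz\\
&\qquad\leq\frac{4}{\kappa^2}\int_U g(|w|)|w|^2|D\phi|_B^2\dz+\frac4\kappa\int_U\Phi(w)|\phi\phi_t|\dz.
\end{aligned}
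\end{equation}
\end{lemma}

\begin{proof}
The function $\Phi$ is in $C^2(\R^m)$, and its gradient is $g(|z|)z$. We claim that
\begin{equation}\label{eq:tested}
\int_U\sum_{k=1}^m\big\la B\,Dw_k,D\big(g(|w|)w_k\phi^2\big)\big\ra\dz=2\int_U\Phi(w)\phi\phi_t\dz.
\end{equation}
Indeed, let a superscript $\sigma$ denote mollification in $(x,t)$. For small $\sigma$ we have $(w_k^\sigma)_t=\diverg\big((B\,Dw_k)^\sigma\big)$ near $\spt\phi$. Multiply by $g(|w^\sigma|)w_k^\sigma\phi^2$ and sum over $k$, so that the left hand side becomes $(\Phi(w^\sigma))_t\,\phi^2$. Then integrate by parts and let $\sigma\to0$. This gives \eqref{eq:tested}, because on $\spt\phi$ we have $w^\sigma\to w$ uniformly, while $Dw^\sigma\to Dw$ and $(B\,Dw_k)^\sigma\to B\,Dw_k$ in $L^2$.

Let $\xi:=\sum_k\frac{w_k}{|w|}Dw_k$ where $w\neq0$, and $\xi:=0$ elsewhere. By the triangle and Cauchy--Schwarz inequalities,
\begin{equation}\label{eq:kato}
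|\xi|_B\leq|Dw|_B.
\end{equation}
Abbreviate $g=g(|w|)$ and $g'=g'(|w|)$. We have $D(gw_k)=g\,Dw_k+g'w_k\,\xi$ almost everywhere, and $|w|g'\geq sg\geq-(1-\kappa)g$. By \eqref{eq:kato} and Young's inequality, the integrand on the left of \eqref{eq:tested} is therefore
\begin{align*}
&\big(g|Dw|_B^2+|w|g'|\xi|_B^2\big)\phi^2+2g|w|\phi\la B\xi,D\phi\ra\\
&\qquad\geq\kappa g|Dw|_B^2\,\phi^2-2g|w||\phi||Dw|_B|D\phi|_B\\
&\qquad\geq\frac\kappa2\,g|Dw|_B^2\,\phi^2-\frac2\kappa\,g|w|^2|D\phi|_B^2.
\end{align*}
Inserting this into \eqref{eq:tested} and multiplying by $2/\kappa$ proves \eqref{eq:linear}.
\end{proof}

From now on, $u$ is a weak solution to \eqref{eq:p-parab} in $\Om_T$. By Theorem \ref{thm:continuity}, the set
$$ G:=\{(x,t)\in\Om_T: Du(x,t)\neq0\} $$
is open, and $A:=Da(Du)$ is continuous in $G$. The next lemma is the usual difference quotient argument for a nondegenerate equation.

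\begin{lemma}\label{lem:noncritical}
We have $D^2u\in L^2_\loc(G)$, and $(u_{x_k})_t=\diverg(A\,Du_{x_k})$ in $G$ in the sense of distributions for $k=1,\dots,n$.
\end{lemma}

\begin{proof}
Every point of $G$ is the center of a cylinder $Q_{3\rho}\Subset G$ that $Du$ maps into a closed ball $K\subset\R^n\setminus\{0\}$. Fix $k$. For $0<h<\rho$, the function $w^h(x,t):=h^{-1}\big(u(x+he_k,t)-u(x,t)\big)$ and its gradient are continuous in $Q_{2\rho}$. Subtracting the equation for $u$ from its translate gives $w^h_t=\diverg(A^hDw^h)$ in $Q_{2\rho}$, where
$$ A^h(x,t):=\int_0^1Da\big((1-\theta)Du(x,t)+\theta Du(x+he_k,t)\big)\,d\theta. $$
The argument of $Da$ stays in $K$. By \eqref{eq:ellipticity}, the eigenvalues of $A^h$ thus lie between two positive constants independent of $h$. Moreover, $|w^h|\leq\max_{z\in K}|z|$. Lemma \ref{lem:linear} with $m=1$, $g\equiv1$ and $s=0$ now bounds $Dw^h$ in $L^2(Q_\rho)$ uniformly in $h$. Since $Dw^h$ is a difference quotient of $Du$, we obtain $Du_{x_k}\in L^2(Q_\rho)$. The chain rule then gives $(a(Du))_{x_k}=A\,Du_{x_k}$ in $G$, and the asserted equation is the distributional $x_k$-derivative of \eqref{eq:p-parab}.
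\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $Q_{2r}\Subset\Om_T$ and $\phi\in C_0^\infty(Q_{2r})$ with
$$ 0\leq\phi\leq1,\qquad\phi=1\ \text{ in }Q_r,\qquad|D\phi|\leq\frac2r,\qquad|\phi_t|\leq\frac1{r^2}. $$
Fix also a smooth nondecreasing function $\chi$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$.

We first estimate $D^2u$ in $G$. For $\delta>0$, the weight $g(\tau):=\chi(\tau/\delta)\tau^s$ vanishes on $[0,\delta]$ and satisfies $\tau g'\geq sg$, because $\chi'\geq0$. Also $g(\tau)\leq\tau^s$, and hence $\Phi(z)\leq|z|^{s+2}$. Choose $\zeta\in C_0^\infty(G)$ equal to $1$ on the compact set $\spt\phi\cap\{|Du|\geq\delta\}$. By Lemma \ref{lem:noncritical}, we may apply Lemma \ref{lem:linear} with $U=G$, $w=Du$, $B=A$ and the test function $\zeta\phi$. All three integrands in \eqref{eq:linear} vanish outside the open set $\{|Du|>\delta\}$, and in that set $\zeta\phi=\phi$. Using \eqref{eq:ellipticity}, we get
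\begin{align*}
&\lambda\int_{Q_r\cap\{|Du|\geq2\delta\}}|Du|^{p-2+s}|D^2u|^2\dz\\
&\qquad\leq\frac{16\Lambda}{\kappa^2r^2}\int_{Q_{2r}}|Du|^{p+s}\dz+\frac{4}{\kappa r^2}\int_{Q_{2r}}|Du|^{s+2}\dz.
\end{align*}
The right hand side is finite, since $Du$ is bounded in $Q_{2r}$ and both exponents are positive. As $\delta\to0$, monotone convergence yields
\begin{equation}\label{eq:weighted}
\int_{Q_r\cap G}|Du|^{p-2+s}|D^2u|^2\dz\leq\frac{16\Lambda}{\lambda\kappa^2r^2}\int_{Q_{2r}}\big(|Du|^{p+s}+|Du|^{s+2}\big)\dz.
\end{equation}

It remains to cross the critical set. Define $H:=(DV_s)(Du)\,D^2u$ in $G$ and $H:=0$ in $\Om_T\setminus G$. For $z\neq0$, each eigenvalue of the symmetric matrix $DV_s(z)$ equals $|z|^{\frac{p-2+s}{2}}$ or $\frac{p+s}{2}|z|^{\frac{p-2+s}{2}}$. Thus, with $M$ as in \eqref{eq:constant},
\begin{equation}\label{eq:H}
|H|\leq M|Du|^{\frac{p-2+s}{2}}|D^2u|\qquad\text{in }G.
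\end{equation}
The field $W_\delta:=\chi(|Du|/\delta)V_s(Du)$ is weakly differentiable in $x$ in $G$ by Lemma \ref{lem:noncritical}, and it vanishes in $\{|Du|<\delta\}$. These two open sets cover $\Om_T$, so $DW_\delta$ exists in $\Om_T$. It is zero outside $G$, and in $G$
$$ DW_\delta=\chi(|Du|/\delta)H+\delta^{-1}\chi'(|Du|/\delta)\,V_s(Du)\otimes D|Du|. $$
Hence $DW_\delta=H$ outside the set $\{0<|Du|<2\delta\}$, while in that set
$$ |DW_\delta-H|\leq\big(M+2\|\chi'\|_\infty\big)|Du|^{\frac{p-2+s}{2}}|D^2u|. $$
These sets decrease to the empty set as $\delta\to0$. By \eqref{eq:weighted} and dominated convergence, $DW_\delta\to H$ in $L^2(Q_r)$. In addition, $|W_\delta-V_s(Du)|\leq(2\delta)^{\frac{p+s}{2}}\to0$. Therefore $D(V_s(Du))$ exists in $Q_r$ and equals $H$. Since $|V_s(Du)|^2=|Du|^{p+s}$, the estimate \eqref{eq:main} with the constant \eqref{eq:constant} follows from \eqref{eq:weighted} and \eqref{eq:H}. Such cylinders $Q_r$ cover $\Om_T$, so $D(V_s(Du))\in L^2_\loc(\Om_T)$.
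\end{proof}

\end{document}
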